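\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\newcommand{\Mp}{M_{\rm Pl}}
\begin{document}

\title{Linking QCD axion dark matter to neutrino masses with an anomaly-free $Z_{19}$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct models in which a single $Z_{19}$ gauge symmetry protects the QCD axion and fixes the scales and texture of the inverse seesaw (ISS) mechanism. The $(2,2)$, $(3,3)$ and $(2,3)$ ISS cases are all realized, with one Higgs doublet and one scalar singlet. No operator allowed by the symmetry is omitted, and we prove that all local and global anomalies cancel. In contrast, earlier models linking axionlike dark matter to the ISS have an uncancelled electromagnetic anomaly. Each model needs seven vectorlike color triplets and one vectorlike lepton multiplet. Within the framework, neither this content nor the order of the group can be reduced while covering heavy neutrino masses $M$ from 1 to 25 TeV. The axion solves the strong CP problem and gives all the dark matter for an initial angle between 0.4 and 0.8. It has $E/N=2/3$ and a mass $m_a\simeq4.2\,\mu{\rm eV}\,({\rm TeV}/M)^{1/3}$, within the range of microwave haloscopes.
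\end{abstract}

\maketitle

\section{Introduction}

Neutrino masses, dark matter (DM) and the smallness of the QCD angle, $|\bar\theta|\lesssim10^{-10}$ \cite{Abel}, are left unexplained by the standard model (SM). The Peccei-Quinn (PQ) mechanism \cite{PQ} accounts for the last of these, and its axion can be the DM \cite{mis}. The scalar that breaks the PQ symmetry can also set the scale of neutrino masses \cite{LPY}. However, gravity is expected to violate global symmetries, and even highly suppressed operators spoil the mechanism \cite{quality}. A discrete gauge symmetry \cite{KW} can forbid them \cite{ZNaxion}, provided it is free of anomalies.

The same symmetry can also explain the small scales of the inverse seesaw (ISS) \cite{ISS}, if these come from Planck-suppressed powers of the scalar \cite{CDNS}. Carvajal, S\'anchez-Vega and Zapata \cite{CSZ} used this idea to build DM models for the three minimal ISS cases \cite{AL}. They found $Z_{17}$ and $Z_{19}$ models for the $(2,2)$ and $(3,3)$ cases, while the $(2,3)$ case required $Z_{10}\times Z_4$ and a small coupling. Their DM candidate is an axionlike particle (ALP), so the strong CP problem remains. Moreover, only the non-Abelian and gravitational anomalies were imposed.

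The closest later work is that of Georis, Sheng, Urrea and Yanagida \cite{GSUY}. They obtained a QCD axion and a $(3,3)$ ISS from a $Z_4\times Z_3$ symmetry free of Dai-Freed anomalies, with two Higgs doublets and no new quarks. That symmetry does not enforce the ISS texture. It allows a right-handed Majorana mass much larger than the heavy Dirac mass, and this term has to be dropped. In addition, the upper limit on the PQ scale is derived with a coefficient $10^{-2}/12!$ for the leading PQ-violating operator \cite{SY}. Other recent gauge-protected axion models with neutrino masses use a high-scale seesaw \cite{DGP}.

In this work we show that a protected QCD axion and an ISS texture enforced by symmetry can be obtained together, with neither of these assumptions. We add vectorlike quarks \cite{KSVZ} to the framework of Ref.~\cite{CSZ}. They cancel an anomaly of its models and turn the ALP into the QCD axion. One cyclic group, $Z_{19}$, then serves all three ISS cases. Matching the order of the group to the color anomaly is a known device \cite{LRS,KSY}, as is generating the quark masses from higher-dimensional operators \cite{BDM}. What is new is a set of spectra that also cancel every other anomaly in the presence of the ISS, together with the proof that they are minimal.

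The paper has the following structure. Sec.~\ref{framework} derives the constraints from anomalies, axion quality and DM. Sec.~\ref{models} gives the three models and checks their consistency. Sec.~\ref{summary} discusses the predictions and the remaining assumptions.

\section{Framework}\label{framework}

All fermions are written as left-handed Weyl fields, and $y=6Y$ is the integer hypercharge. The SM gauge group is
\begin{equation}
G=[{\rm SU}(3)\times{\rm SU}(2)\times{\rm U}(1)_y]/\Gamma ,
\end{equation}
where $\Gamma$ is any subgroup of $Z_6$. We add a complex scalar $\sigma$, $n_N$ singlets $\nu^c$ and $n_S$ singlets $S$, with $(n_N,n_S)=(2,2)$, $(3,3)$ or $(2,3)$. We also add vectorlike pairs $(\psi,\psi^c)$, which are color triplets or electroweak-charged color singlets. A finite Abelian gauge group acts in the same way on all families. We call $N$ the order of its action on $\sigma$.

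\subsection{Lagrangian}

Besides the SM Yukawa couplings, the leading terms are
\begin{eqnarray}
-\mathcal L&\supset&y_\nu\,\nu^cLH+\zeta\frac{\sigma^p}{\Mp^{p-1}}S\nu^c+\frac{\eta}{2}\frac{\sigma^{*q}}{\Mp^{q-1}}SS\nonumber\\
&&+\sum_\psi\kappa_\psi\frac{\sigma^{*t_\psi}}{\Mp^{|t_\psi|-1}}\psi\psi^c+g\frac{\sigma^N}{\Mp^{N-4}}+{\rm H.c.}\label{L}
\end{eqnarray}
Here $\Mp=2.44\times10^{18}$ GeV, and $\sigma^{*t}$ means $\sigma^{|t|}$ when $t<0$. Every other invariant operator is also present, with a Planck-suppressed coefficient of order one. We write
\begin{equation}
\sigma=\frac{v_\sigma+\rho}{\sqrt2}e^{ia/v_\sigma},\qquad\lambda=\frac{v_\sigma}{\sqrt2\Mp}.
\end{equation}
The ISS scales are $M=\zeta M_0$ and $\mu_S=\eta\lambda^q\Mp$, with $M_0=\lambda^p\Mp$. As in Ref.~\cite{CSZ}, we take
\begin{equation}
1\ {\rm TeV}\le M_0\le25\ {\rm TeV}\label{window}
\end{equation}
and consider the two choices identified there, $(p,q)=(2,3)$ and $(3,5)$. For both, the light neutrino masses are
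\begin{equation}
m_\nu=y_\nu^{\intercal}\zeta^{-1}\eta\,(\zeta^{\intercal})^{-1}y_\nu\,\frac{v_{\rm SM}^2}{\sqrt2\,v_\sigma},\label{mnu}
\end{equation}
with $v_{\rm SM}=246$ GeV. The relative conjugation of $\sigma$ in the $\zeta$ and $\eta$ terms is forced, since the other choice allows $\sigma\nu^c\nu^c$. We need $|t_\psi|\le p$, because otherwise $\psi$ is lighter than 1 GeV.

Consider a group element that multiplies $\sigma$ by $e^{2\pi i/N}$ and each field $f$ by $e^{2\pi iz_f/N}$. A hypercharge rotation sets $z_H=0$. Invariance of the Lagrangian gives, modulo $N$,
\begin{gather}
z_{u^c}\equiv z_{d^c}\equiv-z_Q,\qquad z_{e^c}\equiv z_{\nu^c}\equiv-z_L,\nonumber\\
2z_S\equiv q,\qquad2z_L\equiv2p+q,\qquad z_\psi+z_{\psi^c}\equiv t_\psi.\label{z}
\end{gather}
Let $n_\psi$ be the SU(2) dimension of $\psi$. We will use
\begin{gather}
C_g=\sum_{\rm quarks}n_\psi t_\psi,\qquad T=\sum_{\rm leptons}n_\psi t_\psi,\nonumber\\
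C_\gamma=\sum_\psi t_\psi\,{\rm Tr}_\psi\,Q_{\rm em}^2,
\end{gather}
where the sums run over the vectorlike pairs. The axion decay constant is $f_a=v_\sigma/|C_g|$. The anomaly ratio usually written $E/N$ equals $2C_\gamma/C_g$.

\subsection{Discrete anomalies}\label{anomalies}

There are six anomaly coefficients involving $z$:
\begin{gather}
A_3=\sum I_3z,\quad A_2=\sum I_2z,\quad A_1=\sum y^2z,\nonumber\\
A_y=\sum yz^2,\quad A_z=\sum z^3,\quad A_{\rm grav}=\sum z.\label{six}
\end{gather}
The first two sums run over SU(3) and SU(2) multiplets, with Dynkin indices normalized to one for the fundamental. The other four run over all Weyl components.

We start with necessary conditions. In any background, the fermion measure changes by $\exp(2\pi i\sum z\,{\rm ind}/N)$, where ind is the Dirac index of each field. This phase must be trivial. The SU(3) and SU(2) instantons give $A_3\equiv A_2\equiv0$. Unit hypercharge fluxes on $S^2\times S^2$, where the index is $y^2$, give $A_1\equiv0$. The K3 surface, where the index has magnitude two, gives $2A_{\rm grav}\equiv0$. These backgrounds exist for every $\Gamma$.

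From Eq.~(\ref{z}) we obtain
\begin{gather}
A_3\equiv C_g,\qquad2A_{\rm grav}\equiv c+2T+6C_g,\nonumber\\
A_1+18A_2=\sum(6Q_{\rm em})^2z\equiv36\,C_\gamma,
\end{gather}
with $c=(3-n_N)(2p+q)+n_Sq$. In the last line the SM fermions cancel in Dirac pairs. Therefore
\begin{equation}
C_g\equiv0,\qquad c+2T\equiv0,\qquad36\,C_\gamma\equiv0\pmod N.\label{nec}
\end{equation}
For $(p,q)=(3,5)$, $c=21$, 15 and 26 in the $(2,2)$, $(3,3)$ and $(2,3)$ cases, respectively.

In Ref.~\cite{CSZ} the only vectorlike fermion is a singlet of unit charge, so $C_\gamma=t$ with $1\le|t|\le3$. Eq.~(\ref{nec}) then allows no prime factor of $N$ other than 2 and 3. The benchmark models of that paper have $N=10$, 17 or 19, and hence all of them are anomalous as they stand. This condition is often ignored, on the grounds that superheavy states with smaller hypercharge quanta, or a Green-Schwarz field, could supply the missing contribution \cite{IR}. We instead require consistency with the fields that are written down.

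For this purpose we need sufficient conditions. \emph{If $N=19$, the charges are integers, and the six coefficients in Eq.~(\ref{six}) are multiples of 19, then $G\times Z_{19}$ has no local or global anomaly, for any $\Gamma$ under which the fermions are neutral.} This is the expected mixed version of results in Refs.~\cite{Hsieh,GEM}, and we give a proof.

Local anomalies vanish, because the new fermions are vectorlike or neutral under $G$. The remaining anomaly is the exponentiated eta invariant $\mathcal A(X)$ of closed spin five-manifolds $X$ with a $G\times Z_{19}$ bundle \cite{WY}. It is a homomorphism to U(1) from
\begin{equation}
\Omega_5^{\rm Spin}(BG\times BZ_{19})=\Omega_5^{\rm Spin}(BG)\oplus K.
\end{equation}
It is trivial on the first summand, since the SM has no global anomaly for any $\Gamma$ \cite{GEM,DGL}. The homology of $BG\times BZ_{19}$ relative to $BG$ is 19-torsion. By the Atiyah-Hirzebruch spectral sequence, the order of $K$ is thus a power of 19.

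Now regard the $Z_{19}$ bundle as a flat U(1) bundle, using the integer charges. With $\mathbb Z[1/6]$ coefficients, the homology of $BG\times B{\rm U}(1)$ is free and lies in even degrees, and so does the spin bordism ring. The same spectral sequence shows that $\Omega_5^{\rm Spin}(BG\times B{\rm U}(1))$ is annihilated by some power $m$ of 6. Hence $m$ copies of $X$ bound a spin six-manifold $W$ over which both bundles extend. The index theorem \cite{APS} gives $\mathcal A(X)^m=\exp(2\pi i\int_WI_6)$, where
\begin{eqnarray}
I_6&=&x\Big(\frac{A_1}{2}F^2-A_3c_2^{(3)}-A_2c_2^{(2)}-\frac{A_{\rm grav}}{24}p_1\Big)\nonumber\\
&&+\frac{A_y}{2}x^2F+\frac{A_z}{6}x^3.
\end{eqnarray}
Here $x$ and $F$ are the first Chern forms of the new U(1) and of hypercharge, $c_2^{(n)}$ is the second Chern form of SU($n$), and $p_1$ is the first Pontryagin form.

For every $\Gamma$, the forms $6F$, $6c_2^{(3)}$ and $4c_2^{(2)}$ have integer periods, since they are Chern forms of the $y=6$ and adjoint bundles. By hypothesis, then, $216I_6=(19x)\wedge P$, with $P$ closed and of integer periods. The form $19x$ is the curvature of the 19th power of the U(1) bundle, which is trivial, together with its connection, near $\partial W$. It therefore represents an integral class relative to $\partial W$, and $216\int_WI_6$ is an integer. We conclude that $\mathcal A^{216m}=1$. Since $216m$ is prime to 19, $\mathcal A$ is trivial on $K$, as claimed.

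\subsection{Axion quality and the order of the group}\label{order}

The last term of Eq.~(\ref{L}) displaces the axion from the QCD minimum. With the topological susceptibility $\chi=(75.5\ {\rm MeV})^4$ \cite{GHPV}, the shift for the worst phase of $g$ is
\begin{equation}
\bar\theta_{\max}=\frac{N}{|C_g|}\frac{2|g|\Mp^4}{\chi}\lambda^N=2.2\times10^{78}\,\frac{N|g|}{|C_g|}\lambda^N.\label{theta}
\end{equation}
We require $\bar\theta_{\max}<10^{-10}$ for $|g|=1$. We also require QCD to stay asymptotically free. The number $n_3=\sum_{\rm quarks}n_\psi$ of vectorlike triplets is then at most ten, and $|C_g|\le pn_3\le10p$.

For $(p,q)=(3,5)$, Eq.~(\ref{window}) means
\begin{equation}
7.4\times10^{-6}\le\lambda\le2.2\times10^{-5}.
\end{equation}
If $N\le17$, Eq.~(\ref{theta}) gives $\bar\theta_{\max}>7\times10^{-10}$ throughout this range. If $N=18$, then $|C_g|=18$ and the bound holds only for $M_0<4.6$ TeV. Furthermore, $c+2T$ is odd in the $(2,2)$ and $(3,3)$ cases, so there $N$ must be odd. It follows that
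\begin{equation}
N\ge19,\qquad n_3\ge|C_g|/3\ge19/3,\label{min}
\end{equation}
everywhere in the $(2,2)$ and $(3,3)$ cases, and for $M_0>4.6$ TeV in the $(2,3)$ case. At least seven triplets are needed.

For $N=19$, Eq.~(\ref{nec}) also requires
\begin{equation}
T\equiv-1,\ 2,\ 6\pmod{19}\label{T}
\end{equation}
in the $(2,2)$, $(3,3)$ and $(2,3)$ cases. At least one vectorlike lepton is therefore needed too. The models of Sec.~\ref{models} saturate all three bounds. They have $|C_g|=19$, so that
\begin{equation}
\bar\theta_{\max}\simeq10^{-10}\,|g|\Big(\frac{M_0}{27\ {\rm TeV}}\Big)^{19/3}.\label{theta19}
\end{equation}

\subsection{Axion dark matter}

We assume that the PQ symmetry is broken during inflation and never restored. For $|C_g|=N$ all the minima are gauge equivalent, but this alone would not remove domain walls formed after inflation \cite{LRS}. The misalignment abundance for an initial angle $\theta_i\lesssim1$ is \cite{relic}
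\begin{equation}
\Omega_ah^2\simeq0.12\,\theta_i^2\Big(\frac{f_a}{9\times10^{11}\ {\rm GeV}}\Big)^{1.165}.
\end{equation}

For $(p,q)=(2,3)$, Eq.~(\ref{window}) gives $2\times10^{-8}\lesssim\lambda\lesssim10^{-7}$, and Eq.~(\ref{theta}) requires $N\ge12$. Then $f_a<3\times10^{10}$ GeV, and $\theta_i=1$ yields at most about 2\% of the DM. We therefore keep only $(p,q)=(3,5)$.

In that case $f_a=v_\sigma/19=(1.35\text{--}3.9)\times10^{12}$ GeV, and the axion is all the DM for $\theta_i=0.42$--$0.79$. Using $m_a=5.70\,\mu{\rm eV}\,(10^{12}\,{\rm GeV}/f_a)$ \cite{GHPV}, we find
\begin{equation}
M\simeq9.4\,\zeta\ {\rm TeV}\,\Big(\frac{2\,\mu{\rm eV}}{m_a}\Big)^3.\label{link}
\end{equation}
Isocurvature limits the inflationary Hubble rate to a few times $10^7$ GeV \cite{KSY}. We also take the highest temperature after inflation to be below $10^{11}$ GeV. Fermions with $|t_\psi|=1$ weigh more than $10^{13}$ GeV and are then not produced.

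\section{Models}\label{models}

\begin{table}[b]
\caption{$Z_{19}$ charges. In all models $z_\sigma=1$, $z_H=0$, $z_L=-4$, $z_{e^c}=z_{\nu^c}=4$, $z_S=-7$ and $z_{u^c}=z_{d^c}=-z_Q$. Representations are given as $({\rm SU}(3),{\rm SU}(2),y)$.\label{charges}}
\begin{ruledtabular}
\begin{tabular}{ccccrrr}
ISS&$z_Q$&$\psi$&Representation&$z_\psi$&$z_{\psi^c}$&$t_\psi$\\\hline
$(2,2)$&$-5$&$6\times D$&$(3,1,-2)$&$-1$&$4$&$3$\\
&&$U$&$(3,1,4)$&$-9$&$10$&$1$\\
&&$E$&$(1,1,-6)$&$2$&$-3$&$-1$\\\hline
$(3,3)$&$2$&$5\times D$&$(3,1,-2)$&$-3$&$0$&$-3$\\
&&$Q'$&$(3,2,1)$&$3$&$-5$&$-2$\\
&&$E$&$(1,1,-6)$&$0$&$2$&$2$\\\hline
$(2,3)$&$1$&$5\times D$&$(3,1,-2)$&$-4$&$1$&$-3$\\
&&$U$&$(3,1,4)$&$-4$&$1$&$-3$\\
&&$D'$&$(3,1,-2)$&$-10$&$9$&$-1$\\
&&$L'$&$(1,2,-3)$&$-6$&$9$&$3$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}[t]
\caption{Contributions to the coefficients of Eq.~(\ref{six}). The SM rows include $\nu^c$ and $S$.\label{sums}}
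\begin{ruledtabular}
\begin{tabular}{lrrrrrr}
&$A_3$&$A_2$&$A_1$&$A_y$&$A_z$&$A_{\rm grav}$\\\hline
SM $(2,2)$&0&$-57$&1026&0&$-750$&$-18$\\
$6\times D$&18&0&216&540&1134&54\\
$U$&1&0&48&$-228$&813&3\\
$E$&0&0&$-36$&30&$-19$&$-1$\\
Total$/19$&1&$-3$&66&18&62&2\\\hline
SM $(3,3)$&0&6&$-108$&0&$-1029$&$-21$\\
$5\times D$&$-15$&0&$-180$&$-270$&$-405$&$-45$\\
$Q'$&$-4$&$-6$&$-12$&$-96$&$-588$&$-12$\\
$E$&0&0&72&24&8&2\\
Total$/19$&$-1$&0&$-12$&$-18$&$-106$&$-4$\\\hline
SM $(2,3)$&0&$-3$&54&0&$-1093$&$-25$\\
$5\times D$&$-15$&0&$-180$&$-450$&$-945$&$-45$\\
$U$&$-3$&0&$-144$&180&$-189$&$-9$\\
$D'$&$-1$&0&$-12$&$-114$&$-813$&$-3$\\
$L'$&0&3&54&270&1026&6\\
Total$/19$&$-1$&0&$-12$&$-6$&$-106$&$-4$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The three models are defined in Table~\ref{charges}. Every vectorlike fermion is in a SM representation, so all choices of $\Gamma$ are allowed. Table~\ref{sums} shows that each anomaly coefficient is a multiple of 19. By Sec.~\ref{anomalies}, the models are free of anomalies.

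In each model $C_g=\pm19$ and $C_\gamma=\pm19/3$, with equal signs. The anomaly ratio is thus $2/3$, and the photon coupling is \cite{GHPV}
\begin{equation}
|g_{a\gamma}|=\frac{\alpha}{2\pi f_a}\Big|\frac23-1.92\Big|\simeq\frac{1.46\times10^{-3}}{f_a}.
\end{equation}
Above all thresholds the one-loop gauge coefficients obey $b_3=-7/3$, $b_2\le-7/6$ and $b_Y\le227/18$. Both non-Abelian couplings are asymptotically free. Running with this $b_Y$ all the way from $m_Z$ still gives $\alpha_Y^{-1}(\Mp)>22$, so there is no one-loop Landau pole below $\Mp$.

The neutrino charges are common to the three models. They allow the terms of Eq.~(\ref{L}) with $(p,q)=(3,5)$. The operators that could spoil the texture first appear as
\begin{equation}
\sigma^{*8}\nu^c\nu^c,\qquad\sigma^{*8}LHS,\qquad\sigma^8(LH)^2.
\end{equation}
The first gives a Majorana mass $\lambda^3\sim10^{-15}$ times smaller than $\mu_S$. The other two correct Eq.~(\ref{mnu}) at relative orders $\lambda^6$ and $\lambda^9$.

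The oscillation data \cite{nufit} can be reproduced exactly. Take $\zeta$ to be the unit matrix on the paired states, $\eta=\eta_0\mathbf 1$, and \cite{CI}
\begin{equation}
y_\nu=\Big(\frac{\sqrt2\,v_\sigma}{\eta_0v_{\rm SM}^2}\Big)^{1/2}\hat m^{1/2}\,V^\dagger.
\end{equation}
Here $V$ is the lepton mixing matrix and $\hat m$ is the diagonal mass matrix. We choose normal ordering with $m_1=0$, and drop the vanishing row when $n_N=2$. For $\eta_0=1$, the nonzero singular values of $y_\nu$ lie between 0.07 and 0.3.

The active-heavy mixing $\Theta$ then obeys $\Theta\Theta^\dagger=V\hat mV^\dagger/\mu_S$. For any CP phase,
\begin{equation}
|(V\hat mV^\dagger)_{e\mu}|\le m_2|V_{e2}V_{\mu2}|+m_3|V_{e3}V_{\mu3}|<0.01\ {\rm eV}.
\end{equation}
With $M\gg m_W$ this gives
\begin{equation}
{\rm Br}(\mu\to e\gamma)\simeq\frac{3\alpha}{8\pi}|(\Theta\Theta^\dagger)_{e\mu}|^2<9\times10^{-14}\Big(\frac{\rm keV}{\mu_S}\Big)^2.
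\end{equation}
The MEG II limit, $1.5\times10^{-13}$ \cite{MEG}, is met for $\mu_S\ge0.8$ keV. At $\eta_0=1$ this means $M\ge5$ TeV. The deviation from unitarity is then below $10^{-4}$.

For each model we now list the sums $k=z_i+z_j$ for the up, down and charged-lepton mass matrices. Rows contain the fields $Q,L,\psi$ and columns contain the fields with superscript $c$. An entry $k$ is of order $\lambda^{\min(|k|,19-|k|)}\Mp$. A subscript $h$ marks entries that carry the further factor $h=\langle H\rangle/\Mp$. Note that $h<\lambda^3$ by Eq.~(\ref{window}).

\subsection{$(2,2)$ ISS case}

In the bases $(Q,U)$, $(Q,D)$ and $(L,E)$ we have
\begin{equation}
\begin{pmatrix}0_h&5_h\\-4&1\end{pmatrix},\quad
\begin{pmatrix}0_h&-1_h\\4&3\end{pmatrix},\quad
\begin{pmatrix}0_h&-7_h\\6&-1\end{pmatrix}.\label{k22}
\end{equation}
The six $D$ quarks have masses $\kappa M_0$, while $U$ and $E$ are superheavy. The $D$ quarks decay promptly through $\sigma QH^\dagger D^c/\Mp$. Their mixing with SM quarks is at most of order $\lambda$, so the flavor-changing currents they induce are negligible. One active neutrino is massless at tree level.

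The ISS operators and the mass operator of $E$ are those of the $(2,2)$ $Z_{19}$ model in Ref.~\cite{CSZ}. The new quarks contribute $22/3$ to $C_\gamma$, which brings it from $-1$ to the allowed value $19/3$.

\subsection{$(3,3)$ ISS case}

In the bases $(Q,Q')$, $(Q,Q',D)$ and $(L,E)$ we have
\begin{equation}
\begin{pmatrix}0_h&-3\\1_h&-2\end{pmatrix},\
\begin{pmatrix}0_h&-3&2_h\\1_h&-2&3_h\\-5&-8_h&-3\end{pmatrix},\
\begin{pmatrix}0_h&-2_h\\4&2\end{pmatrix}.\label{k33}
\end{equation}
The five $D$ quarks have masses $\kappa M_0$. The fields $Q'$ and $E$ lie at $\lambda^2\Mp\sim10^8$--$10^9$ GeV. The mass operator of $E$ is again that of the corresponding model in Ref.~\cite{CSZ}.

All the new charged states decay, through $\sigma^{*2}QH^\dagger D^c$, $\sigma^*Q'Hu^c$ and $\sigma^2LH^\dagger E^c$. The longest lived are the $D$ quarks, with
\begin{equation}
\Gamma_D\sim\frac{\lambda^4M_0}{16\pi},\qquad\tau_D\sim10^{-8}\text{--}10^{-5}\ {\rm s}.\label{life}
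\end{equation}
They disappear well before nucleosynthesis, but are long lived on collider scales.

\subsection{$(2,3)$ ISS case}

Here Eq.~(\ref{T}) is met by a lepton doublet with $t=3$. In the bases $(Q,U)$, $(Q,D,D')$ and $(L,L')$ we have
\begin{equation}
\begin{pmatrix}0_h&2_h\\-5&-3\end{pmatrix},\
\begin{pmatrix}0_h&2_h&10_h\\-5&-3&5\\-11&-9&-1\end{pmatrix},\
\begin{pmatrix}0_h&5\\-2_h&3\end{pmatrix}.\label{k23}
\end{equation}
The quark $D'$ is superheavy. The states $D$, $U$ and $L'$ have masses $\kappa M_0$ and Yukawa couplings of order $\lambda^2$ to SM fermions, so their lifetimes are as in Eq.~(\ref{life}). The doublet $L'$ mixes with $L$ at order $\lambda^2$ and has a negligible effect on Eq.~(\ref{mnu}).

Let $S_3$ be the combination that does not pair with $\nu^c$. It is a sterile neutrino of mass $\eta_{33}\lambda^5\Mp$, which is in the keV range for $\eta_{33}\sim1$. Its active mixing is of order $\Theta\,\eta_{\beta3}/\eta_{33}$, with $\beta=1,2$. As in other $(2,3)$ models with such a state, X-ray and abundance limits require this mixing to be small \cite{AAL}. Here they require $|\eta_{\beta3}/\eta_{33}|\lesssim10^{-3}$. The choice is technically natural, since $S_3\to-S_3$ becomes a symmetry of Eq.~(\ref{L}) when $\eta_{\beta3}=0$, but $Z_{19}$ does not enforce it. The other two models need no such assumption.

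\subsection{Radiative stability}

Fermions far below the cutoff can enhance PQ violation through loops \cite{Bonnefoy,DGP}. We now show that this does not happen at one loop. We set $\Mp=1$ and suppress logarithms.

Rephase every fermion by $e^{iza/v_\sigma}$, with the integers of Table~\ref{charges}. This generates the anomalous couplings $C_g$ and $C_\gamma$. In a mass entry with sum $k$, the terms of $\sigma$ charge $-k$ become independent of $a$. All other terms are of order $\lambda^{19-|k|}$ or smaller.

In Eqs.~(\ref{k22}), (\ref{k33}) and (\ref{k23}), $|k|\le9$ with two exceptions, both in the $(2,3)$ case. The entry $10_h$ has an $a$-dependent part of order $h\lambda^9$. The entry $-11$ has one of order $\lambda^8$, which we remove by rotating $d^c$ into $D'^c$ through an angle of order $\lambda^7$. This changes the other entries by at most $O(\lambda^{10})$. Every charged mass matrix therefore has the form
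\begin{equation}
\mathcal M=\mathcal M_0+\delta\mathcal M(a),\qquad\|\delta\mathcal M\|=O(\lambda^{10}),
\end{equation}
with $\mathcal M_0$ independent of $a$. The resulting shift of $\arg\det\mathcal M$ is of order $\lambda^{10}/m_u<10^{-24}$ at most.

The one-loop potential is a sum of terms $m^4\ln m^2$. Each matrix has at most one singular value larger than $O(\lambda^3)$. By Weyl's inequality the others vary with $a$ by $O(\lambda^{10})$, so their fourth powers vary by $O(\lambda^{19})$. The trace ${\rm Tr}(\mathcal M^\dagger\mathcal M)^2$ is a $Z_{19}$-invariant power series in $\sigma$ and $\sigma^*$, so it too varies by $O(\lambda^{19})$. Subtracting the light states from it gives the same bound for the heavy one.

For the neutral fermions, assign lepton number $\ell=1$ to $L,L',S$ and $\ell=-1$ to $\nu^c,L'^c$. We rephase them with $z+19\ell/2$ and write $\mathcal M=A+B$, where $A$ conserves $\ell$ and $B$ violates it. The entries of $A$ are $O(\lambda^3)$ and have $|k|\le5$, so $\delta A=O(\lambda^{14})$. The entries of $B$ have
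\begin{gather}
k_{SS}=5,\quad k_{\nu^c\nu^c}=-11,\quad k_{LS}=8,\nonumber\\
k_{L'S}=-k_{\nu^cL'^c}=6,\quad k_{LL}=11,\nonumber\\
k_{LL'}=9,\quad k_{L'L'}=7,\quad k_{L'^cL'^c}=-1,
\end{gather}
with one factor $h$ for each doublet. Hence $B=O(\lambda^5)$ and $\delta B=O(\lambda^8)$.

The first and second derivatives of the potential with respect to $\mathcal M$ are $O(\lambda^9)$ and $O(\lambda^6)$. The potential is even in $B$, because the rephasing $e^{i\pi\ell/2}$ reverses $B$ and preserves $A$. Its derivative with respect to $B$ is thus $O(\lambda^{11})$, and its variation with $a$ is
\begin{equation}
O(\lambda^9\lambda^{14})+O(\lambda^{11}\lambda^8)=O(\lambda^{19}).
\end{equation}
One-loop effects therefore only redefine $g$ in Eq.~(\ref{theta19}). The bound is insensitive to this: an effective $|g|=10$ lowers the largest allowed $M_0$ from 27 to 19 TeV.

\section{Discussion and summary}\label{summary}

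\begin{table}[t]
\caption{Predictions common to the three models, for $\zeta=\eta_0=|g|=1$ and the axion as all the DM.\label{pred}}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$M$&$\mu_S$&$m_a$&$|g_{a\gamma}|$&$\theta_i$&$\bar\theta_{\max}$\\
(TeV)&(keV)&($\mu$eV)&($10^{-16}\,{\rm GeV}^{-1}$)&&\\\hline
1&0.055&4.2&10.8&0.79&$8\times10^{-20}$\\
5&0.81&2.5&6.3&0.58&$2\times10^{-15}$\\
10&2.6&2.0&5.0&0.51&$2\times10^{-13}$\\
25&12&1.4&3.7&0.42&$5\times10^{-11}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

We have shown that one anomaly-free $Z_{19}$ gauge symmetry can solve the strong CP problem, provide the DM and generate each of the three minimal ISS mechanisms. Compared with Ref.~\cite{CSZ}, the ALP becomes the QCD axion, the electromagnetic anomaly is cancelled, and the $(2,3)$ case needs only one cyclic group. Compared with Ref.~\cite{GSUY}, the texture follows from the symmetry, the axion quality needs no small coefficient, and the smaller $(2,2)$ and $(2,3)$ cases are included. The price is seven vectorlike color triplets and one lepton multiplet, which is the minimum under the assumptions of Sec.~\ref{framework}.

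The predictions are collected in Table~\ref{pred}. The photon coupling is 1.7 times that of the DFSZ axion of the same mass, and more than ten times that of the $Z_{19}$ models in Ref.~\cite{CSZ}. ADMX has reached DFSZ sensitivity between 2.66 and 3.31 $\mu$eV \cite{ADMX}, which for a standard halo excludes $M_0$ between about 2 and 4 TeV. The range favored by the $\mu\to e\gamma$ estimate, $M_0=5$--25 TeV, corresponds to 350--600 MHz. This band is targeted by GrAHal-CAPP and, in part, by RADES \cite{halo}.

A signal there would fix the heavy neutrino scale through Eq.~(\ref{link}), up to the coefficient $\zeta$. It would also imply five or six vectorlike quarks at the same scale. A shift of $\bar\theta$ close to the present limit is possible only at the lightest axion masses.

Some questions remain open. The electroweak scale is tuned against $v_\sigma$, as in other nonsupersymmetric invisible axion models. The SM Yukawa hierarchies and the baryon asymmetry are not explained. The cosmology requires low-scale inflation with an unrestored PQ symmetry, and the $(2,3)$ model requires the small sterile mixing noted above. Finally, the anomaly cancellation is exact, whereas the fermionic corrections to the axion potential have been bounded only at one loop.

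\end{document}
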